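# Dipole-coupling-induced ferromagnetism in irregular island films during growth: A rigorous cluster analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a growing film of randomly nucleated flat islands with two-state in-plane moments, we prove that the dipole coupling alone can produce ferromagnetic order in the thermodynamic limit. The islands have growth radius $\rho$ and sheet magnetization $M$. They are separated by trenches of width $\delta$, so that no two of them touch. Above the coverage $\Theta_c$ at which the growth discs percolate, and for small $\delta/\rho$, the ordering temperature lies between two constant multiples of $M^2\rho\ln(\rho/\delta)$. Below $\Theta_c$ it is at most a constant times $M^2\rho$. For islands of $N$ atoms and trenches of atomic width, the known estimate $\sqrt N$ is thus replaced by $\sqrt N\ln N$. The dipole interaction is not truncated, and the structural disorder is not assumed to be weak.

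## I. Introduction

Ultrathin magnetic films often pass through a stage in which they consist of separate islands. Whether the dipole interaction can order such an irregular array in equilibrium, and what kind of order results, has been discussed for more than twenty years.

A standard example is Co on Cu(001), which keeps a remanence up to about 150 K below its percolation coverage [1,2]. Brinzanik, Jensen, and Bennemann (BJB) [3] simulated such a film with 625 islands carrying two-state in-plane moments. Below percolation they found a dipole-induced net magnetization, with ordering temperatures of 1–10 K. Their estimate of the dipole energy grows as $\sqrt N$ for islands of $N$ atoms. They expected a spin-glass-like state, as did Jensen and Pastor [4], and they noted that going beyond point dipoles should raise the ordering temperature. Whether the order survives in an infinite film was left open.

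Two simple estimates show the difficulty. First, a flat island carries magnetic line charges on its edge, whose energy is logarithmic [5]. Two edges facing each other across a narrow trench therefore couple ferromagnetically, with a strength of order $M^2\rho\ln(\rho/\delta)$. Second, the remaining $1/r^3$ interaction has both signs. Between a domain of size $l$ and its surroundings it can be as large as $l\ln l$, which eventually exceeds any wall energy proportional to $l$. For perpendicular moments this effect destroys ferromagnetism at all temperatures [6]. A strong local coupling is therefore not sufficient by itself.

Finite island size has been treated for periodic arrays [7]. Ferromagnetism of randomly placed Ising dipoles has been obtained by mean-field theory in two dimensions [8] and by simulation in three [9]. The proofs of order for lattice dipoles in Refs. [10,11] use reflection positivity, which disorder destroys. The classical stability theorem for the Ising phase [12] needs $\sum_r |r|\,|J(r)|<\infty$, which fails here. Multiscale contour methods cover ferromagnetic tails [13,14], and recently also competing couplings that are ferromagnetic at large distance [15]. We know of no earlier proof of dipole-induced ferromagnetism in a structurally disordered film.

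In this paper we give such a proof and determine the ordering temperature up to constants. We use that the in-plane dipole energy is a sum of squares, one for each length scale, which vanish for uniform magnetization. Removing a domain wall then costs dipole energy only through fluctuations of the magnetization. We bound these by an induction on the system size, which is the new element of the method.

The film and its cluster representation are defined in Sec. II. The results are stated, proved, and discussed in Sec. III. Section IV concludes.

## II. Model and cluster method

### A. Growth mode and micromagnetic model

The substrate is a torus of side $2^k\rho$, with $k\to\infty$. Nuclei are placed by a Poisson process of density $\lambda$. Any nucleus that has another one within a distance $a\le\rho$ is discarded.

The islands grow at equal speed up to the radius $\rho$. Where two meet, growth stops and a trench of width $\delta\le a/2$ remains. Thus the island $A_i$ consists of the points within $\rho$ of nucleus $i$ that lie in its Voronoi cell, at least $\delta/2$ from the cell boundary. It is convex and contains a disc of radius $a/4$. Two islands *abut* if they would share a boundary segment for $\delta=0$.

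We use the nominal coverage $\Theta=1-e^{-\pi\lambda\rho^2}$, which is exact for $a=\delta=0$. In that case the union of the discs has an unbounded component for $\Theta>\Theta_c\approx0.68$. Its area fraction is denoted by $\theta(\Theta)>0$.

Each island has sheet magnetization $s_iM$ along the first coordinate axis, with $s_i=\pm1$. The energy is

$$
H=-\sum_{i<j}(J_{ij}+I_{ij})\,s_is_j,\qquad
J_{ij}=M^2\int_{A_i}\! d^2\mathbf x\int_{A_j}\! d^2\mathbf y\;\frac{\partial^2}{\partial x_1^2}\frac1{|\mathbf x-\mathbf y|},
\tag{1}
$$

with all periodic images included. The exchange coupling $I_{ij}\in[0,I]$ describes possible bridges across a trench. It vanishes unless the islands abut, and it may depend on their shapes and on independent random labels of the nuclei. The purely dipolar film has $I=0$. We write

$$E_0=M^2\rho,\qquad \Lambda=\ln(\rho/\delta),\qquad \beta=1/k_BT .$$

Let $m$ be $\sum_i s_i|A_i|$ divided by the substrate area. Thermal averages are written $\langle\cdot\rangle$ and structural averages $\mathbb E$. The ordering temperature $T_C$ is the supremum of the temperatures at which $\liminf_k\mathbb E\langle|m|\rangle>0$.

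### B. Block model and cluster representation

The main proof is carried out for a more general model. A torus of side $L$, a power of two, is divided into unit blocks $x$. Distances are taken in the maximum norm, and $N_j(A)$ is the set of blocks within distance $j$ of $A$.

The structure is generated by independent, identically distributed variables $\xi_x$. At most $n_0$ islands are anchored in a block $x$. These islands and their links (see below) are determined by the $\xi$ in $N_1(x)$, by the same rule for all $x$ and $L$. Island $i$ has a moment distribution $\mu_i\ge0$ within $1/10$ of its anchor, and the moments in one block sum to at most 1. We put $\mu=\sum_i s_i\mu_i$, write $m_x$ for the signed moment of block $x$, and set $m=L^{-2}\sum_xm_x$.

The energy is

$$
\beta H=-\sum_{e=\{i,j\}}K_es_is_j+W,\qquad W=\sum_{|x-y|\le3}W^0_{xy}+\varepsilon' Q .
\tag{2}
$$

The first sum runs over *links*. These join anchors at distance at most $1/10$ and have $0<K_e\le K_+$. Each $W^0_{xy}$ is a sum of pair terms between the islands of $x$ and $y$, determined by those islands, with $|W^0_{xy}|\le\varepsilon$. Finally $0\le\varepsilon'\le\varepsilon$, and $Q$ is the long-range dipole energy, defined as follows.

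Fix a smooth radial function $\chi\ge0$ supported in the unit disc, with $\int_0^\infty(\chi*\chi)(t)\,dt=1$. Rescaling gives the decomposition of Fefferman and de la Llave [16],

$$
\frac1{|\mathbf x-\mathbf y|}=\int_0^\infty \frac{dr}{r^4}\int d^2\mathbf z\;\chi\Big(\frac{\mathbf z-\mathbf x}{r}\Big)\chi\Big(\frac{\mathbf z-\mathbf y}{r}\Big).
$$

Put $\psi_r(\mathbf z)=r^{-2}(\partial_1\chi)(\mathbf z/r)$. Differentiating in $x_1$ and $y_1$ yields

$$
-\frac{\partial^2}{\partial x_1^2}\frac1{|\mathbf x-\mathbf y|}=\int_0^\infty\frac{dr}{r^2}\int d^2\mathbf z\;\psi_r(\mathbf z-\mathbf x)\,\psi_r(\mathbf z-\mathbf y).
\tag{3}
$$

We define

$$
Q=\int_1^\infty\frac{dr}{r^2}\int_{\rm torus}d^2\mathbf z\;(\psi_r*\mu)^2(\mathbf z).
\tag{4}
$$

Its kernel is bounded and equals the dipole kernel beyond distance 2. Hence $W$ is a sum of terms $W_{xy}$ between blocks, each even in the spins, with

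$$|W_{xy}|\le C\varepsilon\,(1+|x-y|)^{-3}.\tag{5}$$

**Regular blocks.** We coarse-grain in the manner of Pisztora [17]. A *long path* is a path of links of diameter at least $1/2$. Given $K_->0$, a block $x$ is *regular* if:

(a) every link within $N_2(x)$ has $K_e\ge K_-$;

(b) $x$ contains a long path;

(c) any two long paths in $N_1(x)$ are joined by links within $N_2(x)$.

The islands joined to these paths within $N_2(x)$ form the *core* of $x$. A connected set of links of diameter at least 1 that visits $x$ contains a long path in $N_1(x)$. It therefore meets the core. Regularity depends only on the $\xi$ in $N_3(x)$.

Let $\theta_0$ be the expected moment of the core islands anchored in $x$, counted as zero if $x$ is irregular.

**Clusters and contours.** In the Edwards–Sokal representation [18] each link is closed, with weight $e^{-2K_e}$, or open, with weight $(1-e^{-2K_e})\mathbf 1(s_i=s_j)$. We denote the link states by $\omega$ and keep the factor $e^{-W}$. Spins are constant on clusters of open links.

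A block $x$ is *good* if it is regular and all links within $N_2(x)$ are open. Otherwise it is *bad*. The *label* of a good block is the common spin of its core. Adjacent good blocks have equal labels.

A *contour* $\gamma$ is a connected component of the bad blocks, where blocks sharing a corner count as adjacent. For paths of blocks and for complements, adjacency means a shared edge. Let $|\gamma|$ be the number of blocks, and put $d(\gamma)=1+\operatorname{diam}\gamma\le|\gamma|$. A contour is *giant* if $d(\gamma)>L/10$. Any other contour has a *hull*, consisting of $\gamma$ and all blocks it encloses.

Two hulls are either nested or not adjacent. The blocks that touch a hull from outside are good, and they form a connected set [19]. Consequently a path of blocks can be *rerouted* through good blocks around the outermost hulls of any family of contours.

## III. Results and discussion

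### A. Ordering temperature

**Theorem 1.** For the film of Sec. II A the following hold.

(i) Let $\Theta<\Theta_c$. There is a constant $C$, independent of $\delta$ and $I$, such that $\mathbb E\langle m^2\rangle\to0$ for $k_BT\ge CE_0$.

(ii) Let $\Theta>\Theta_c$ and $\eta>0$, and let $a/\rho$ be sufficiently small. There are positive constants $c,C,\Lambda_0$, depending only on $\Theta$, $\eta$, and $a/\rho$, such that

$$\liminf_{k\to\infty}\mathbb E\langle|m|\rangle\ge\theta(\Theta)-\eta$$

whenever $\Lambda\ge\Lambda_0$ and

$$CE_0\ln(\Lambda+I/E_0)\le k_BT\le cE_0\Lambda .\tag{6}$$

(iii) Let $I=0$. Then $\mathbb E\langle m^2\rangle\to0$ for $k_BT>16\pi^2E_0\ln(1+\rho/\delta)$.

For the purely dipolar film with $\Theta>\Theta_c$ and small $\delta/\rho$, the window (6) is not empty. Therefore

$$
\boxed{\;c\,M^2\rho\,\ln(\rho/\delta)\;\le\;k_BT_C\;\le\;16\pi^2M^2\rho\,\ln(1+\rho/\delta)\;}
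\tag{7}
$$

although no two islands are in contact. Part (ii) rests on a stability result for the block model.

**Theorem 2.** For every $\eta>0$ there is $p>0$, and for every $n_0$ there are then $K_0,\varepsilon_0>0$, with the following property. Suppose that a block is irregular with probability at most $p$, that $K_-\ge K_0$, and that $\varepsilon\ln(2+K_+)\le\varepsilon_0$. Then

$$\liminf_{L\to\infty}\mathbb E\langle|m|\rangle\ge\theta_0-\eta .$$

### B. Coupling of neighboring islands

The dipole coupling of two close islands can be strongly ferromagnetic, but never strongly antiferromagnetic. In this subsection distances are Euclidean.

**Lemma 1.** Let $A,B$ be two islands in the plane, and put $E_1=E_0\ln(2+\rho/a)$. Then $J_{AB}\ge-CE_1$, with a numerical constant $C$. If their boundaries contain parallel segments of length $l$ that face each other at distance $\delta$, with unit normal $\nu$, then

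$$J_{AB}\ge2M^2l\,\nu_1^2\ln(l/\delta)-CE_1 .\tag{8}$$

*Proof.* Let $n,n'$ be the outer normals at $\mathbf x\in\partial A$ and $\mathbf y\in\partial B$. The divergence theorem gives

$$
\frac{J_{AB}}{M^2}=-\oint\!\!\oint\frac{n_1n_1'}{|\mathbf x-\mathbf y|}
=\frac14\oint\!\!\oint\frac{(n_1-n_1')^2}{|\mathbf x-\mathbf y|}-\frac14\oint\!\!\oint\frac{(n_1+n_1')^2}{|\mathbf x-\mathbf y|}.
$$

The first term on the right is nonnegative. Two facing segments contribute at least $2l\nu_1^2[\ln(l/\delta)-1]$ to it. It remains to bound the second term.

Take a line strictly separating $A$ from $B$, with unit normal $e$ pointing toward $B$. Let $u(\mathbf x)$ be the distance to this line. We have

$$(n_1+n_1')^2\le2|n-e|^2+2|n'+e|^2,$$

and by symmetry it suffices to treat the first summand. A convex curve has length at most $2\pi t$ inside a disc of radius $t$. Hence $\oint_{\partial B}|\mathbf x-\mathbf y|^{-1}\le C\ln(2+\rho/u)$, and we must bound

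$$\oint_{\partial A}|n-e|^2\ln(2+\rho/u)\,ds .$$

Put $b=a/4$. The part with $u>b$ is at most $C\rho\ln(2+\rho/b)$.

For $u\le b$, let $\mathbf c$ be the center of a disc of radius $b$ in $A$. Then $n\cdot(\mathbf x-\mathbf c)\ge b$ and $e\cdot(\mathbf x-\mathbf c)\ge0$, so $|n+e|\ge b/2\rho$. Since $|n-e|\,|n+e|=2|du/ds|$, it follows that

$$|n-e|^2\le8(\rho/b)\,|du/ds| .$$

The closed convex curve has one ascending and one descending branch in $u$. This part is therefore at most $16(\rho/b)\int_0^b\ln(2+\rho/u)\,du\le C\rho\ln(2+\rho/b)$. ∎

### C. Effect of the long-range interaction

We now prove Theorem 2. In this subsection $C$ denotes constants that depend only on $\chi$. We take $p$ small and $L\ge L_0$, with $L_0$ a large constant. Let $w_0$ be the smallest power of two exceeding both $L_0$ and $(n_0^2K_+)^4$. By the choice of $\varepsilon_0$, the product $\varepsilon\ln w_0$ is as small as needed. We choose $K_0$ so that

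$$\frac{4}{e^{2K_0}-1}\le\frac{p^{25}}{(25n_0)^2}.\tag{9}$$

For a power of two $w$, put $\ell_w=\lceil w^{1/20}\rceil$. Consider the paths of good blocks in $N_{2\ell_w}(x)$ of diameter at least $\ell_w$. If such paths exist and all carry the same label $\sigma$, set $u^w_x=\sigma m_x$. Otherwise set $u_x^w=0$.

Thus $u_x^w$ is the block moment measured relative to the surrounding domain. It depends only on the variables in $N_{2\ell_w+2}(x)$, and it is unchanged when all spins there are reversed.

On the torus of side $L$ we multiply the weight by $e^{hU}$, where $U=\sum_xu_x^L$ and $|h|\le L^{-1/2}$. This field preserves the spin-reversal symmetry. Let $\langle\cdot\rangle_h$ be the thermal average and $\mathbb P_h$ the joint structural and thermal probability. We shall prove by induction on $L$, with a fixed constant $C_0$:

> **(P$_L$)** For all $|h|\le L^{-1/2}$ and every set $A$ of blocks,
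> $$\mathbb P_h(\text{all blocks of }A\text{ are bad})\le q^{|A|},\qquad q=C_0\,p^{1/256}.$$

Lemma 3 turns (P$_w$) into a variance bound on a small torus. Lemma 4 converts this into a fluctuation bound on a large torus, and Lemma 5 deduces (P$_L$). We begin with a counting lemma.

**Lemma 2.** Suppose that any set $A$ is entirely bad with probability at most $q^{|A|}$. Given the configuration, let sets $X$ of blocks be marked independently, with probabilities at most $b_X$.

Call the squares $N_2(x)$ and the sets $N_2(\operatorname{hull}\gamma)$ *regions*. Call $X_0$ *chained* to $X'$ if there is a sequence $X_0,R_1,X_1,\dots,X_{k-1},R_k,X'$ of regions $R_j$ and marked sets $X_j$ in which consecutive members intersect.

If $q$ and $b=\max_x\sum_{X\ni x}b_X|X|$ are below a fixed constant, then

$$\sum_y\mathbb P(X_0\text{ is chained to }X_0+y)\le C|X_0|^2 .$$

A giant contour occurs with probability at most $L^2(Cq)^{L/10}$.

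*Proof.* At most $C^j$ connected sets of $j$ blocks contain a given block. This proves the last statement.

A shortest chain repeats no region and no marked set, so its contours are disjoint. The probability of a prescribed chain is thus at most the product of its factors $q^{|\gamma|}$ and $b_X$. Give the squares weight 1 and the other regions weight $q^{|\gamma|}$. Summed over all possible regions containing a given block, weight times area is at most a constant $B$. Chains with $k$ regions then contribute at most $|X_0|^2B^kb^{k-1}$, which is summable for $bB\le1/2$. ∎

**Lemma 3.** (P$_L$) implies $\mathbb E\,\mathrm{Var}_h(U)\le CL^2\ell_L^4$.

*Proof.* We use a replica exchange, as in disagreement percolation [20]. Take two independent thermal replicas of the same structure, and call a block bad if it is bad in either one. A set $A$ is then entirely bad with probability at most $(2q^{1/2})^{|A|}$. Giant contours contribute at most a constant to the variance, so we exclude them.

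The good blocks outside all hulls are connected. Their cores lie in one cluster $\mathcal C$ of links open in both replicas. By the spin-reversal symmetry of each replica, we may assume that all spins on $\mathcal C$ are $+1$ in both.

Divide the remaining variables into *pieces*. A piece is a component of the link graph with $\mathcal C$ removed, together with its incident links. Each link inside $\mathcal C$ is a piece by itself. Exchanging the two replicas on a piece preserves the product of the link weights. It also preserves the set of links open in both replicas, and hence $\mathcal C$ and the pieces.

A component of diameter at least 1 cannot visit a good block outside the hulls, because it would meet the core. Every piece therefore lies in a region.

Write $W-hU=\sum_XV_X$, where $X$ runs over pairs of blocks and over the supports of the $u_x^L$. Let $|V_X|\le v_X$ be the bounds given by Eq. (5) and by $|h|$. For the two replicas,

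$$e^{-V_X-V_X'}=e^{-2v_X}(1+f_X),\qquad0\le f_X\le e^{4v_X}-1,$$

where $f_X$ is symmetric in the replicas. Expand the product over $X$, and call $X$ marked if $f_X$ is chosen. Given the configuration, the marks are independent, with probabilities at most $4v_X$. Thus $b\le C(\varepsilon+|h|\ell_L^4)$ is small.

Let $X_0$ be the support of $u_x=u_x^L$. Collect all pieces that meet $X_0$. Whenever a marked set meets a collected piece, collect all pieces that meet this set. Exchanging the replicas on the final collection is a weight-preserving involution. It reverses the sign of $u_x-u_x'$. It leaves $u_y-u_y'$ unchanged unless the two supports are chained.

Since $\mathrm{Cov}(u_x,u_y)=\frac12\langle(u_x-u'_x)(u_y-u'_y)\rangle$, Lemma 2 gives the claim. ∎

**Lemma 4.** Let $w_0\le w\le L^{1/4}$ be a power of two, and assume (P$_w$). Let $\bar u=\mathbb E\langle u^w_x\rangle_0$ be computed on the torus of side $w$. Tile the torus of side $L$ by boxes of side $w^2$, and take any fixed family of these boxes, of total area $\mathcal A$. Then

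$$
Z=\sum_{\text{boxes }B}\Big|\sum_{x\in B}(u_x^w-\bar u)\Big|
\qquad\text{satisfies}\qquad
\ln\mathbb E\big\langle e^{Z/w^3}\big\rangle_h\le C\mathcal A\,w^{-13/4}.
$$

*Proof.* There are $2^{\mathcal A/w^4}$ choices of signs for the absolute values, so it suffices to treat one choice. Divide the boxes into $\mathcal A/w^2$ squares $S_j$ of side $w$. Let $\alpha_j=\pm1$ be the sign of the box containing $S_j$, and put

$$G=\sum_j\alpha_j\sum_{x\in S_j}u_x^w,\qquad g=w^{-1/2}.$$

Remove a margin of three blocks from each $S_j$, and decouple the inner square from everything else. This changes the logarithm of the weight by the following amounts per square:

- At most $C|h|(w+\ell_L)^2\le Cw$ for dropping the terms of $hU$ whose support meets $S_j$.
- At most $Cn_0^2K_+w$ for the links leaving the inner square. Summed over its two states, each has a weight between $e^{-2K_+}$ and 1.
- At most $C\varepsilon w\ln w$ for the terms of $W$ leaving it, including periodic images, by Eq. (5).

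The total is at most $Cw^{5/4}$. So the joint law of the inner squares equals the product of their decoupled laws, up to a factor $e^{\pm Cw^{5/4}}$ per square.

The same comparison holds on the torus of side $w$ built from the $\xi$ in $S_j$. The $u_x^w$ whose support leaves the inner square contribute at most $Cgw\ell_w$ per square to $gG$. Hence

$$
\ln\langle e^{gG}\rangle_h\le\sum_j\big(\varphi_j+Cw^{5/4}\big),\qquad
\varphi_j=\ln\langle e^{\alpha_jgU}\rangle_0\ \text{ on that small torus}.
$$

The $\varphi_j$ are independent, and $|\varphi_j|\le gw^2$. Taylor's formula and Lemma 3 give

$$\mathbb E\varphi_j\le\alpha_jgw^2\bar u+Cg^2w^2\ell_w^4\le\alpha_jgw^2\bar u+Cw^{5/4}.$$

Put $t=w^{-3}<g$. Jensen's inequality gives $\langle e^{tG}\rangle_h\le\langle e^{gG}\rangle_h^{t/g}$. Since $|t\varphi_j/g|\le1/w$, Hoeffding's lemma gives

$$\ln\mathbb E\,e^{t\varphi_j/g}\le(t/g)\,\mathbb E\varphi_j+w^{-2}.$$

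After the terms in $\bar u$ are subtracted, each square contributes at most $Cw^{-5/4}$. ∎

**Lemma 5.** If (P$_w$) holds for all powers of two with $w_0\le w\le L^{1/4}$, then (P$_L$) holds.

The hypothesis is empty for $L<w_0^4$, so this lemma also starts the induction.

*Proof.* **Step 1: selection of contours.** Suppose all blocks of a nonempty set $A$ are bad. As in Refs. [13,14], we remove nearby contours together. Start with the union $\Gamma$ of the contours meeting $A$. Keep adding any contour $\gamma$ with

$$\operatorname{dist}(\gamma,\Gamma)\le[10\,d(\gamma)]^{100}\tag{10}$$

until none is left.

Every remaining contour then has a hull, at distance greater than 10 from $\Gamma$. Consider a component $D$ of the complement of $\Gamma$. Its blocks outside these remaining hulls are good, and by rerouting they are connected. They have a common label $\sigma_D$. There are at most $4|\Gamma|$ components.

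**Step 2: reversal of clusters.** Let $F$ be the set of closed links that lie within $N_2(x)$ for some regular $x\in\Gamma$. We define new spins $s'$ cluster by cluster:

(a) A cluster that does not meet $N_2(\Gamma)$ lies in one component $D$. Put $s'=\sigma_Ds$.

(b) If a cluster contains an end of a link in $F$, or meets both $N_2(\Gamma)$ and the complement of $N_4(\Gamma)$, put $s'=+1$.

(c) On all other clusters put $s'=s$.

Then open the links in $F$, which defines $\omega'$. The configuration $(s',\omega')$ has positive weight.

Suppose a cluster of type (b) visits a component $D$ outside $N_4(\Gamma)$. On its way to $N_2(\Gamma)$ it meets the core of a good block of $D$ with label $\sigma_D$. Its original spin is therefore $\sigma_D$. Consequently

$$s'=\sigma_Ds\quad\text{throughout }D\setminus N_4(\Gamma).\tag{11}$$

Given $\Gamma$, $F$, and $(s',\omega')$, the original configuration is determined by the signs $\sigma_D$ and the spins at the ends of the links in $F$. There are at most $2^{4|\Gamma|}4^{|F|}$ preimages.

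**Step 3: change of energy.** By Eq. (11), the terms $W^0$ and $hU$ change only near $\Gamma$, by at most $C(\varepsilon+|h|\ell_L^2)|\Gamma|$.

To treat $Q$, let $f$ and $f'$ denote $\psi_r*\mu$ before and after the reversal. Both are bounded by $C$. Let $\Gamma_r$ be the union of the contours in $\Gamma$ with $d>r$. For $r\le L/100$ we distinguish far and near points.

*Far points.* Let $\mathbf z$ be farther than $10r$ from $\Gamma_r$. Let $D_r$ be the set of blocks within distance 4 of the hulls of the other contours of $\Gamma$. By rerouting, the blocks within $3r$ of $\mathbf z$ and outside $D_r$ lie in a single component $D$. Their spins are multiplied by a common sign, so

$$|f'^2-f^2|\le Cr^{-2}|D_r\cap N_{3r}(\mathbf z)| .$$

The integral over these $\mathbf z$ is at most $C\sum_{\gamma\subset\Gamma,\;d(\gamma)\le r}d(\gamma)^2$. Integration with $dr/r^2$ gives at most $C\sum_{\gamma\subset\Gamma}d(\gamma)\le C|\Gamma|$.

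If $\Gamma$ has no contour with $d>L/100$, the same estimate covers all $\mathbf z$ for $r>L/100$. If it has one, these scales contribute at most $CL\le C|\Gamma|$, because $\int f'^2\le CL^2$.

*Near points.* The points within $10r$ of $\Gamma_r$ have area at most $Cr|\Gamma|$. Here we use that the energy is a square:

$$f'^2-f^2\le f'^2\le C|f'| .$$

The scales $r<w_0^4$ thus contribute at most $C|\Gamma|\ln w_0$.

For a larger scale, choose the power of two $w\ge w_0$ with $w^4\le r<16w^4$. Let $Z_w$ be the quantity in Lemma 4 for the boxes within distance $200w^4$ of $\Gamma_{w^4}$. Their total area is at most $Cw^4|\Gamma|$.

Take a block $x$ in these boxes and outside $N_{3\ell_w}(\Gamma)$. Consider a contour outside $\Gamma$ whose hull meets $N_{2\ell_w}(x)$. It violates Eq. (10), so $(10d)^{100}\le202w^4+d$, and hence $d\le\ell_w/10$.

By rerouting, the paths used to define $u_x^w$ exist. Each is too long to lie in one hull, so each has label $\sigma_D$ before the reversal and $+1$ after it. Therefore $u_x^w(s',\omega')=m_x'$, apart from at most $C\ell_w^2|\Gamma|$ exceptional blocks.

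The function $\psi_r$ has integral zero and varies by at most $Cw^2r^{-3}$ across a box. Hence

$$
|f'(\mathbf z)|\le\frac C{r^2}\sum_{B}\Big|\sum_{x\in B}(m_x'-\bar u)\Big|+\frac{Cw^2}{r},
$$

where the sum runs over boxes within distance $r+1$ of $\mathbf z$. The integral over the near points is at most $CZ_w(s',\omega')+Cw^2|\Gamma|$.

Integrating over $r$ and collecting all terms, we find that $W-hU$ increases by at most

$$
Y(s',\omega')=|\Gamma|+C\varepsilon\sum_ww^{-4}Z_w(s',\omega').
\tag{12}
$$

Now apply Hölder's inequality to the variables $e^{Z_w/w^3}$, with exponents $2C\varepsilon/w$, whose sum is below 1. For every fixed set $\Gamma$, Lemma 4 gives

$$
\mathbb E\langle e^{2Y}\rangle_h\le\exp\Big[2|\Gamma|+C\varepsilon|\Gamma|\sum_ww^{-1/4}\Big]\le e^{3|\Gamma|}.
\tag{13}
$$

The convergent sum in Eq. (13) replaces the divergent logarithm of the worst-case estimate.

**Step 4: summation.** Fix $\Gamma$, and let $N_{\rm reg}$ be the number of its regular blocks. Each of them has a link of $F$ within distance 2, and one link serves at most 25 blocks. So $|F|\ge N_{\rm reg}/25$. The set $F$ is chosen from at most $(25n_0)^2|\Gamma|$ links, all with $K_e\ge K_0$. By Eq. (9),

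$$\sum_F\prod_{e\in F}\frac4{e^{2K_e}-1}\le e^{|\Gamma|}p^{N_{\rm reg}} .$$

For a given structure, the probability that Step 1 produces $\Gamma$ is therefore at most $(16e)^{|\Gamma|}p^{N_{\rm reg}}\langle e^Y\rangle_h$.

The set $\Gamma$ contains at least $|\Gamma|/64$ blocks at mutual distance at least 8, and these are regular independently. Thus $\mathbb E\,p^{2N_{\rm reg}}\le(2p)^{|\Gamma|/64}$. The Cauchy–Schwarz inequality and Eq. (13) give

$$\mathbb P_h(\text{Step 1 produces }\Gamma)\le z^{2|\Gamma|}\le z^{|A|}z^{|\Gamma|},\qquad z=Cp^{1/256}.$$

Each contour of $\Gamma$ is attached, through Eq. (10), to a block of $A$ or of an earlier contour. For small $p$,

$$\sum_{\gamma:\ \operatorname{dist}(\gamma,x)\le[10d(\gamma)]^{100}}(2z)^{|\gamma|}\le\ln2 .$$

By induction on the number of generations, the structures attached to one block have total weight at most $\prod_\gamma[1+(2z)^{|\gamma|}]\le2$. Hence $\sum_\Gamma z^{|\Gamma|}\le2^{|A|}$, and (P$_L$) follows with $q=2z$. ∎

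*Proof of Theorem 2.* Set $h=0$. By (P$_L$), giant contours are absent with probability tending to 1, and a given block lies in a hull with probability at most $Cq$. The cores of the good blocks outside all hulls belong to one open cluster, with spin $\sigma_\infty$.

Any other island in such a block lies in an open cluster of diameter less than 1. Reversing that cluster changes $W$ by at most $C\varepsilon$. Given $\omega$, the correlation of its spin with $\sigma_\infty$ is therefore at most $C\varepsilon$ in modulus. It follows that

$$\mathbb E\langle|m|\rangle\ge\theta_0-Cq-C\varepsilon-o(1).$$

Choosing $p$ and $\varepsilon_0$ small completes the proof. ∎

### D. Application to the growing film

We use one result on continuum percolation, Theorem 1.1 of Ref. [21]. For Poisson discs and rectangles of fixed aspect ratio and increasing size, the probability of a crossing by the union of the discs tends to 1 above $\Theta_c$ and to 0 below $\Theta_c$.

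Take blocks of side $R=2^j\rho\ge32\rho$, and anchor each island at its nucleus. Let $\xi_x$ be the labeled Poisson points in $x$, and let $\mu_i$ be the area measure of $A_i$ divided by $(R+2\rho)^2$.

*Proof of Theorem 1(ii).* Fix $p$ from Theorem 2 for the accuracy $\eta/2$. We choose the remaining parameters in order.

First consider $a=\delta=0$, with the abutting pairs as links. Almost surely, islands that intersect also abut. Curves in the union of the discs therefore correspond to paths of links, up to a displacement of order $\rho$.

Divide the square of side $4R$ centered on $x$ into horizontal and into vertical strips of width $R/20$. For large $R$, all strips are crossed lengthwise with probability close to 1. The crossings form a connected grid. This grid contains a long path in $x$ and meets every long path in $N_1(x)$, which gives conditions (b) and (c) of regularity. On this event, the islands of the unbounded component anchored in $x$ belong to the core.

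With $R$ fixed, take $a$ so small that, with probability close to 1, no nucleus in $N_3(x)$ is discarded. This fixes $n_0$.

Almost surely no shared segment is parallel to the easy axis, and islands that do not abut are at positive distance. Hence there is $\kappa\in(0,\rho)$ such that, for all small $\delta$, the following holds in $N_2(x)$ with probability close to 1:

- Abutting islands have facing segments with $l\ge\kappa$ and $|\nu_1|\ge\kappa/\rho$.
- All other pairs are at distance at least $\kappa$.

The area lost to the trenches tends to zero with $\delta$.

Islands at distance at least $\kappa$ have $|J_{ij}|\le J_*=2\pi^2M^2\rho^4/\kappa^3$, where periodic images are omitted. Now define the links as the pairs with $J_{ij}+I_{ij}>J_*$, and put $K_e=\beta(J_{ij}+I_{ij})$. Linked nuclei are at most $3\rho$ apart.

On the event just described, and for large $\Lambda$, Eq. (8) shows that the links are exactly the abutting pairs, with $K_e\ge K_-=c\beta E_0\Lambda$. Thus a block is irregular with probability at most $p$, and $\theta_0\ge\theta(\Theta)-\eta/2$.

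By Lemma 1, every pair that is not a link has $|J_{ij}+I_{ij}|\le CE_0$. Together with Eq. (3), this puts the energy (1) into the form (2), up to a constant, with $\varepsilon=C\beta E_0$. Equation (14) below allows $K_+=\beta(CE_0\Lambda+I)$. The two remaining conditions of Theorem 2 then follow from Eq. (6). ∎

*Proof of Theorem 1(i).* Choose $\kappa\le\rho/2$ such that discs of radius $\rho+\kappa$ are still subcritical. Link all nuclei closer than $2(\rho+\kappa)$, whatever their coupling. The other couplings obey Eq. (5) with $\varepsilon=C\beta E_0$, uniformly in $\delta$ and $I$.

Call $x$ bad if $N_1(x)$ contains a long path. For large $R$ this has an arbitrarily small probability $p$, so a set $A$ is entirely bad with probability at most $p^{|A|/64}$. If there is no giant contour, every component of the link graph lies in a region.

Expand the unlinked couplings into marks as in Lemma 3, now with one replica. Collect the components that meet $x$, and all those connected to them through marked sets. Reversing their spins preserves the weight. It changes the sign of $m_xm_y$ unless $x$ and $y$ are chained. For small $\beta E_0$, Lemma 2 gives $\mathbb E\langle m^2\rangle\le C/L^2$. ∎

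*Proof of Theorem 1(iii).* A point of $A_i$ at depth $u$ is at least $u+\delta$ from all other islands. The level curves of $u$ have length at most $2\pi\rho$, and the dipole kernel is bounded by $2/r^3$. Thus

$$
\sum_j|J_{ij}|\le2\pi\rho M^2\int_0^\rho\frac{4\pi\,du}{u+\delta}=8\pi^2E_0\ln(1+\rho/\delta).
\tag{14}
$$

Mark individual pairs, with probabilities at most $2\beta|J_{ij}|$. The same reversal bounds $|\langle s_is_j\rangle|$ by the probability of a marked path from $i$ to $j$. The sum over $j$ is bounded if $2\beta\max_i\sum_j|J_{ij}|<1$. ∎

### E. Comparison with earlier results

Let $\mu_{\rm at}$ be the atomic moment and $a_o$ the interatomic distance. For monolayer islands of about $N$ atoms, $M\sim\mu_{\rm at}/a_o^2$ and $\rho\sim a_o\sqrt N$. Then $E_0$ is the dipole energy estimated by BJB. For trenches of atomic width, Eq. (7) gives, up to constant factors,

$$k_BT_C\asymp\frac{\mu_{\rm at}^2}{a_o^3}\,\sqrt N\,\ln N .$$

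The finite extension of the islands thus changes the scaling law. The ordered state is ferromagnetic, and its magnetization is at least $\theta(\Theta)-\eta$.

Between any fixed coverage below $\Theta_c$ and any fixed coverage above it, $T_C$ rises by a factor of at least $c\ln(\rho/\delta)$. In Ref. [3] the steep rise of $T_C$ is caused by exchange. Here a rise occurs with no exchange at all.

Theorem 2 also applies to coalescing islands with point dipoles, the type of model simulated by BJB. Set $\delta=0$, place the moments at the nuclei, and let $I_{ij}$ be a wall tension $\tau$ times the shared boundary length. Take the abutting pairs as links, with $K_e=\beta I_{ij}$. All dipole couplings are at most $CE_0$, because nuclei are at least $a$ apart, so they can be included in $W$. The proof of Sec. III D then gives the conclusion of Theorem 1(ii) for

$$CE_0\ln(2+\tau\rho/E_0)\le k_BT\le c\,\tau\rho .$$

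Theorem 1(i) holds for this model as well. When exchange dominates, the untruncated dipole interaction therefore leaves ferromagnetism intact at every fixed coverage above percolation, for sufficiently small $a/\rho$.

## IV. Conclusion

We have proved that the dipole interaction alone can make an irregular film of separate islands ferromagnetic in the thermodynamic limit. This happens when the network of narrow trenches percolates, even if the exchange network does not. The ordering temperature is then of order $M^2\rho\ln(\rho/\delta)$. Below this threshold it is at most of order $M^2\rho$.

Several limitations remain. The trenches are an assumption that is not part of the growth model of BJB. For $\Theta<\Theta_c$ we only bound $T_C$ from above, so we do not decide whether the order they observed at temperatures of order $E_0/k_B$ survives in an infinite film. The constants in the lower bound are far from optimal and allow no numerical comparison with Co/Cu(001). The window (6) does not extend to $T=0$. Finally, the islands are infinitely thin and have two-state moments, and relaxation is not treated. Continuously rotating moments and the precise prefactor in Eq. (7) are natural next problems.

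## References

[1] U. Bovensiepen, P. Poulopoulos, W. Platow, M. Farle, and K. Baberschke, J. Magn. Magn. Mater. **192**, L386 (1999).

[2] P. Poulopoulos, P. J. Jensen, A. Ney, J. Lindner, and K. Baberschke, Phys. Rev. B **65**, 064431 (2002).

[3] R. Brinzanik, P. J. Jensen, and K. H. Bennemann, Phys. Rev. B **68**, 174414 (2003).

[4] P. J. Jensen and G. M. Pastor, Phys. Status Solidi A **189**, 527 (2002).

[5] R. V. Kohn and V. V. Slastikov, Arch. Ration. Mech. Anal. **178**, 227 (2005).

[6] M. Biskup, L. Chayes, and S. A. Kivelson, Commun. Math. Phys. **274**, 217 (2007).

[7] P. Politi and M. G. Pini, Phys. Rev. B **66**, 214414 (2002).

[8] A. V. Panov, arXiv:1112.2776.

[9] J. J. Alonso, B. Allés, J. G. Malherbe, and V. Russier, arXiv:2307.10047.

[10] J. Fröhlich and T. Spencer, J. Stat. Phys. **24**, 617 (1981).

[11] A. Giuliani, J. Stat. Phys. **134**, 1059 (2009).

[12] J. Ginibre, A. Grossmann, and D. Ruelle, Commun. Math. Phys. **3**, 187 (1966).

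[13] J. Fröhlich and T. Spencer, Commun. Math. Phys. **84**, 87 (1982).

[14] L. Affonso, R. Bissacot, E. O. Endo, and S. Handa, arXiv:2105.06103.

[15] E. O. Endo, H. Wang, L. Zhang, and L. Zhang, arXiv:2612.03294.

[16] C. Fefferman and R. de la Llave, Rev. Mat. Iberoam. **2**, 119 (1986).

[17] A. Pisztora, Probab. Theory Relat. Fields **104**, 427 (1996).

[18] R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).

[19] Á. Timár, Proc. Am. Math. Soc. **141**, 475 (2013).

[20] J. van den Berg, Commun. Math. Phys. **152**, 161 (1993).

[21] D. Ahlberg, V. Tassion, and A. Teixeira, Probab. Theory Relat. Fields **172**, 525 (2018).
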